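# On almost embeddings into 3-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a 2-complex can be mapped into $\mathbb R^3$ so that disjoint simplices have disjoint images, can it be embedded there? Three was the only ambient dimension in which the relation between almost embeddability and embeddability remained unknown. We show that the answer is no. Namely:

1) a 13-vertex triangulation of the mod 3 Moore space almost embeds in $\mathbb R^3$;

2) so does a collapsible 2-complex which PL embeds in no 3-manifold;

3) for each $d\ge3$, almost embeddability in $\mathbb R^d$ depends on the triangulation.

We also show that recognizing almost embeddability of 2-complexes in $\mathbb R^3$ is NP-hard.

## 1. Introduction

Proofs of non-embeddability often establish more than they claim. The classical arguments of van Kampen and Flores find a double point formed by two simplices with no common vertex. Accordingly, a continuous map $f$ of a finite simplicial complex $K$ is called an *almost embedding* if $f(\sigma)\cap f(\tau)=\emptyset$ for all disjoint simplices $\sigma,\tau$ of $K$. This condition is open, so an almost embedding into $\mathbb R^d$ can always be made PL.

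**Almost Embedding Problem** (see [AMS, §11] and [ST, §1]). *Does there exist a 2-complex which almost embeds in $\mathbb R^3$ but does not embed there?*

The analogous question for $k$-complexes in $\mathbb R^d$, $k\le d$, has been answered for all $d\ne3$; see [ST, §1] for a survey. An almost embedding yields an equivariant map from the deleted product of $K$ to $S^{d-1}$. If $2d\ge3k+3$, such a map in turn yields a PL embedding, by Weber's theorem [We]. The same holds for $d\le2$. For $4\le d\le\frac{3k}2+1$, Segal, Spież and Skopenkov [SS], [SSS] constructed almost embeddable complexes which do not PL embed (see also [FKT]). For $d=3$, Gonçalves and Skopenkov [GS] showed that an equivariant map does not guarantee an embedding. This left open whether an almost embedding does.

### A. Almost embeddable complexes which do not embed

Let $n\ge2$ and $N=3n$. The *colour* of an index $j\in\mathbb Z/N$ is its residue mod 3. Whenever objects are indexed by colours, their subscripts are read mod 3. Let $K_n$ be the complex with vertices $a_0,a_1,a_2$, $o$ and $x_j$, $j\in\mathbb Z/N$, formed by the triangles
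$$C_j=o\,x_{j-1}x_j,\qquad T_j=a_jx_{j-1}x_j,\qquad G_j=a_ja_{j+1}x_j\qquad(j\in\mathbb Z/N).$$
The $C_j$ form a disk $C$, the $T_j$ are teeth attached to its sides, and the $G_j$ fill the gaps between the teeth. Thus $K_n$ is a disk whose boundary is wrapped $n$ times around the circle $a_0a_1a_2$. Let $K_n^+$ be $K_n$ together with the triangle $\Delta=a_0a_1a_2$.

**Theorem 1.1.** *For each odd $n\ge3$ the complex $K_n^+$ almost embeds in $\mathbb R^3$.*

The proof is given in §§3–4. The next two examples are subcomplexes of $K_n^+$, and each of them solves the Problem. They are verified in §2.

**Example 1.2.** For odd $n\ge3$ the Moore space $K_n$ almost embeds in $\mathbb R^3$, but no compact polyhedron homotopy equivalent to it embeds there, even topologically. The complex $K_3$ has 13 vertices and 27 triangles.

**Example 1.3.** For odd $n\ge3$ let $L_n$ be the union of $\Delta$ and all the $T_j$ and $G_j$. Then $L_n$ is collapsible and almost embeds in $\mathbb R^3$, but it PL embeds in no 3-manifold. The complex $L_3$ has 12 vertices and 19 triangles.

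Adding a disjoint tetrahedron gives 3-dimensional examples. Together with the results quoted above, this completes the list of dimensions.

**Corollary 1.4.** *Let $1\le k\le d$. Almost embeddability in $\mathbb R^d$ implies PL embeddability for all $k$-complexes if and only if $d\le2$ or $2d\ge3k+3$.*

*Remark.* In codimension one it is hard to keep two 2-cells apart. Our complex avoids this difficulty, because any two of the triangles $G_j$ share a vertex and so may intersect freely. What remains is a cyclic system of three homotopy conditions on arcs. We solve it in homology, where the parity of $n$ enters, and then remove the commutator errors one at a time. The use of commutators follows the examples of [SS], [FKT], [SSS]. Here they are realized by Birman's point-pushing construction [Bi].

### B. Subdivisions and complexity

In the examples of [SS] and [SSS] every subdivision almost embeds. Example 1.2 behaves differently, as is shown by the following simplicial version of Eilenberg's theorem on maps with small point-inverses [Ei].

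**Proposition 1.5.** *If the second barycentric subdivision of $K$ almost embeds in $\mathbb R^d$, then $K$ is homotopy dominated by a compact subpolyhedron of $\mathbb R^d$. In particular, $H^{d-1}(K;\mathbb Z)$ is torsion-free.*

**Corollary 1.6.** *For each $d\ge3$ there is a $(d-1)$-complex which almost embeds in $\mathbb R^d$, while its second barycentric subdivision does not.*

Both are proved in §5.

Recognizing PL embeddability of $k$-complexes in $\mathbb R^d$ is NP-hard for $4\le d\le\frac{3k}2+1$, $k\le d$ [MTW], and for $d=3$, $k=2,3$ [MRST]. Skopenkov and Tancer [ST] proved NP-hardness of almost embeddability for $d=\frac{3k}2+1\ge4$; see [Al] for the range $k+2\le d\le\frac{3k}2+1$. Neither range includes $d=3$.

**Theorem 1.7.** *For $k=2$ and $k=3$ it is NP-hard to decide whether a $k$-complex almost embeds in $\mathbb R^3$.*

By Theorem 1.1 this is a different decision problem from the one in [MRST]. In §6 we show that the two problems agree on the instances constructed in [MRST], once these are subdivided a fixed number of times. The proof uses Gabai's theorem on the Thurston norm and the Poincaré conjecture.

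We do not answer the following questions. The first is a version of the question of Mardešić and Segal [MS] on quasi-embeddable polyhedra. For embeddability in place of almost embeddability, the second has a positive answer [MSTW].

**Question I.** *If the second barycentric subdivision of a complex almost embeds in $\mathbb R^3$, does the complex embed?*

**Question II.** *Is almost embeddability of 2-complexes in $\mathbb R^3$ decidable?*

## 2. Verification of examples

Almost embeddability follows from Theorem 1.1, so only the other assertions need proof.

*Verification of 1.2.* We have $H^2(K_n;\mathbb Z)\cong\mathbb Z/n$. For a compactum $X\subset\mathbb R^3$, Alexander duality identifies $\check H^2(X;\mathbb Z)$ with the free abelian group $\tilde H_0(S^3\setminus X)$. ∎

*Verification of 1.3.* Collapse each $T_j$ from its free edge $x_{j-1}x_j$, then each $G_j$ from $a_jx_j$, and then each edge $a_{j+1}x_j$ from $x_j$. What is left is $\Delta$, so $L_n$ is collapsible.

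Each edge of $\Delta$ lies in $n+1$ triangles of $L_n$. The link of $a_c$ consists of $n+1$ arcs from $a_{c-1}$ to $a_{c+1}$ with disjoint interiors. These are the edge $a_{c-1}a_{c+1}$ and the paths $a_{c-1}x_{j-1}x_ja_{c+1}$ with $j$ of colour $c$.

Suppose that $L_n$ is PL embedded in a 3-manifold, which we may assume to have no boundary. Then the triangles at each edge of $\Delta$ acquire a cyclic order, defined up to reversal. The link of $a_c$ lies in a 2-sphere. Hence the orders at $a_{c-1}a_c$ and at $a_ca_{c+1}$ correspond under $\Delta\mapsto\Delta$, $G_{j-1}\mapsto G_j$.

Going once around $\partial\Delta$, we find that $\Delta\mapsto\Delta$, $G_j\mapsto G_{j+3}$ is a symmetry of an $(n+1)$-gon. It fixes a vertex, so its order is at most 2. But its order is $n\ge3$. ∎

## 3. A three-coloured curve in the plane

Let $A_c=e^{2\pi ic/3}$, and let $D_c\subset\mathbb C$ be the closed disk of radius $\frac12$ centred at $A_c$. These three disks are disjoint. Fix distinct *marked points* $p_j\in\operatorname{Int}D_j$, $j\in\mathbb Z/N$, and let $P_c$ be the set of the $n$ marked points of colour $c$. Put $\zeta=e^{2\pi i/N}$.

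Call an isotopy $g_t$ of $\mathbb C$ *admissible* if $g_0=\mathrm{id}$ and $g_1(\zeta^j)=p_j$ for all $j$. Such isotopies clearly exist. Given one, let $e_j$ be the image under $g_1$ of the counterclockwise arc of the unit circle from $\zeta^j$ to $\zeta^{j+1}$. Extend it by two straight segments:
$$\bar e_j=[A_j,p_j]\cdot e_j\cdot[p_{j+1},A_{j+1}].$$
This is a path from $A_j$ to $A_{j+1}$ in $\mathbb C\setminus P_{j+2}$. All homotopies of paths below keep the endpoints fixed.

**Lemma 3.1.** *If $n$ is odd, there is an admissible isotopy such that the homotopy class of $\bar e_j$ in $\mathbb C\setminus P_{j+2}$ depends only on the colour of $j$.*

We need some notation. For a path $e$ missing a point $p$, let $\angle(e,p)\in\mathbb R$ be the total change of $\arg(z-p)$ along $e$. For $j\ne k$, let $\theta(j,k)=\theta(k,j)$ be the total change of $\arg\big(g_t(\zeta^j)-g_t(\zeta^k)\big)$ as $t$ runs from 0 to 1. If $k\ne j,j+1$, then
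$$\angle(e_j,p_k)=\frac\pi N+\theta(j+1,k)-\theta(j,k).\tag{1}$$
Indeed, $g_t(z)-g_t(\zeta^k)$ does not vanish for $z$ on the arc from $\zeta^j$ to $\zeta^{j+1}$ and $t\in[0,1]$. So its argument has total change zero around the boundary of this rectangle. The side $t=0$ contributes the inscribed angle $\pi/N$.

Next we describe the operation by which isotopies will be modified. Take an index $j$ and a colour $c$ different from that of $j$. Let $U$ be a closed PL disk which contains $p_j$ and $P_c$ in its interior, and contains no other marked points. The inclusion $\operatorname{Int}U\setminus P_c\subset\mathbb C\setminus P_c$ is a homotopy equivalence.

For a PL loop $\omega$ in $\operatorname{Int}U\setminus P_c$ based at $p_j$, choose an isotopy $\varphi_t$ with support in $\operatorname{Int}U\setminus P_c$ such that $\varphi_0=\mathrm{id}$ and $\varphi_t(p_j)=\omega(t)$. Following $g_t$ by $\varphi_t$ gives a new admissible isotopy, whose arcs are $\varphi_1e_l$. We call this *pushing $p_j$ along $\omega$*.

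Pushing adds $\angle(\omega,p_k)$ to $\theta(j,k)$ for each $p_k\in P_c$, and does not change $\theta$ on any other pair. Consequently, by pushes we can change the values of $\theta$ on unordered pairs of indices of different colours by arbitrary, independently chosen multiples of $2\pi$.

**Claim 3.2.** *If $n$ is odd, there is an admissible isotopy such that for $j\equiv k+1\pmod 3$ the angle $\angle(\bar e_j,p_k)$ depends only on $k$.*

*Proof.* Start with any admissible isotopy. For $z\in D_b$ and $w\in D_c$, where $b\ne c$, the number $(z-w)/(A_b-A_c)$ has positive real part. Let $\delta(z,w)=\delta(w,z)$ be its argument in $(-\frac\pi2,\frac\pi2)$. For $j,k$ of different colours put
$$\psi(j,k)=\psi(k,j)=\theta(j,k)-\delta(p_j,p_k).$$

Let $\Pi=\{(j,k)\in(\mathbb Z/N)^2\mid j\equiv k+1\pmod3\}$. Each unordered pair of indices of different colours occurs in $\Pi$ in exactly one order. For $(j,k)\in\Pi$, adding the contributions of the two segments to (1) gives
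$$\angle(\bar e_j,p_k)=\psi(j+1,k)-\psi(j,k)+\Big(\frac\pi N+\delta(A_{k+2},p_k)-\delta(A_{k+1},p_k)\Big).$$
The term in parentheses depends only on $k$. It therefore suffices to make $\psi(j+1,k)-\psi(j,k)$ depend only on $k$.

By definition, $\psi(j,k)\equiv\arg(A_j-A_k)-\arg(\zeta^j-\zeta^k)\pmod{2\pi}$. Also $(A_{k+2}-A_k)/(A_{k+1}-A_k)=e^{\pi i/3}$. Hence
$$\psi(j+1,k)-\psi(j,k)\equiv\frac\pi3-\frac\pi N=\frac{2\pi q}N\pmod{2\pi},\qquad\text{where } q=\frac{n-1}2 .$$
Since $n$ is odd, $q$ is an integer.

Define $S\colon\Pi\to\Pi$ by $S(j,k)=(k,j+1)$. Then $S^2(j,k)=(j+1,k+1)$, so $S$ is a permutation. By the symmetry of $\psi$, the congruence above says that
$$\psi\circ S-\psi=2\pi\Big(\frac qN+m\Big)\tag{2}$$
for some function $m\colon\Pi\to\mathbb Z$. Summing (2) over an orbit $O$ of $S$, we obtain $\sum_Om=-q|O|/N$.

Define $\kappa\colon\Pi\to\mathbb Z$ by $\kappa(j,0)=-q$ and $\kappa(j,k)=0$ for $k\ne0$. The orbit $O$ is invariant under $S^2$, so each element of $\mathbb Z/N$ occurs in $O$ as a second coordinate exactly $|O|/N$ times. Hence $\sum_O\kappa=-q|O|/N$ as well.

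Thus $\kappa-m$ sums to zero over each orbit. It follows that $\kappa-m=u\circ S-u$ for some $u\colon\Pi\to\mathbb Z$. Use pushes to add $2\pi u$ to $\theta$. This replaces $m$ in (2) by $\kappa$, which depends only on $k$. ∎

**Claim 3.3.** *Let $c$ be the colour of $j+2$, and let $\omega$ be null-homologous in $\operatorname{Int}U\setminus P_c$. Then pushing $p_j$ along $\omega$ replaces the homotopy class of $e_j$ in $\mathbb C\setminus P_{j+2}$ by that of $\omega^{-1}\cdot e_j$. For each $l\ne j$ it preserves the homotopy class of $e_l$ in $\mathbb C\setminus P_{l+2}$.*

*Proof.* There are three cases, according to the colour of $l$.

Suppose that $l\equiv j$. The isotopy $\varphi_t$ fixes $P_{l+2}=P_c$. It also fixes both ends of $e_l$, except that for $l=j$ the initial point traces $\omega$. This gives the assertion in this case.

Suppose that $l\equiv j+2$. Then $P_{l+2}=P_{j+1}$ lies outside $U$. Under $\varphi_t$ each end of $e_l$ either stays fixed or traces $\omega$. The loop $\omega$ is null-homotopic in $U\subset\mathbb C\setminus P_{j+1}$, so the class of $e_l$ is preserved.

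Suppose that $l\equiv j+1$, so that $P_{l+2}=P_j$. The homeomorphism $\varphi_1|_U$ fixes $\partial U$ and $p_j$. By the Alexander trick centred at $p_j$, there is an isotopy $\chi_t$ from the identity to $\varphi_1$ which has support in $U$ and fixes $p_j$. So $\chi_t$ fixes all of $P_j$, as well as the point $p_l\notin U$. Hence $\varphi_1e_l$ is homotopic in $\mathbb C\setminus P_j$ to $e_l\cdot\gamma$, where $\gamma(t)=\chi_t(p_{l+1})$ is a loop in $U\setminus\{p_j\}$.

Since $\omega$ is null-homologous, the push does not change $\theta$. By (1), $\angle(\varphi_1e_l,p_j)=\angle(e_l,p_j)$, and therefore $\angle(\gamma,p_j)=0$. Thus $\gamma$ is null-homotopic in the punctured disk $U\setminus\{p_j\}\subset\mathbb C\setminus P_j$. ∎

*Proof of 3.1.* Take the isotopy given by Claim 3.2. Let $j\notin\{0,1,2\}$, and let $j_0\in\{0,1,2\}$ have the same colour as $j$. The loop
$$\omega=e_j\cdot[p_{j+1},A_{j+1}]\cdot\bar e_{j_0}^{\,-1}\cdot[A_j,p_j]$$
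has winding number zero around each point of $P_{j+2}$. So it is null-homologous in $\mathbb C\setminus P_{j+2}$.

Homotope $\omega$ to a PL loop in $\operatorname{Int}U\setminus P_{j+2}$, and push $p_j$ along it. By Claim 3.3, $\bar e_j$ becomes homotopic to $\bar e_{j_0}$, while the classes of all other $\bar e_l$ are preserved. The conclusion of Claim 3.2 is preserved too, since $\theta$ is unchanged. Do this for each $j\notin\{0,1,2\}$ in turn. ∎

## 4. Proof of Theorem 1.1

Take the isotopy $g_t$ given by Lemma 3.1. We construct a map $f$ of $K_n^+$ into the half-space $H=\mathbb C\times[0,\infty)$, identifying $\mathbb C$ with $\mathbb C\times0$. The second coordinate is called the *height*.

Let $\hat A_c=(A_c,1)$, and let $R_c$ be the union of the segments joining $\hat A_c$ to the points of $P_c$. Since $R_c\subset D_c\times[0,1]$, the three trees $R_c$ are disjoint. Let $m_j$ be the midpoint of the edge $x_{j-1}x_j$.

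*The disk.* Map $C$ homeomorphically onto the $g_1$-image of the unit disk, so that $f(m_j)=p_j$ and the path $m_jx_jm_{j+1}$ goes onto $e_j$.

*The teeth.* Put $f(a_c)=\hat A_c$. Map the edge $a_jx_j$ onto the segment $[\hat A_j,p_j]$ followed by $f(m_jx_j)$. Map the edge $a_jx_{j-1}$ onto the same segment followed by $f(m_jx_{j-1})$. Now $\partial T_j$ is mapped into the tree $[\hat A_j,p_j]\cup f(x_{j-1}x_j)$. Extend $f$ to a map of $T_j$ into this tree.

*The edges of $\Delta$.* The image of the path $a_jx_ja_{j+1}$ is
$$\lambda_j=[\hat A_j,p_j]\cdot e_j\cdot[p_{j+1},\hat A_{j+1}].$$
The sets $D_j\times[0,1]$ and $D_{j+1}\times[0,1]$ are convex and miss $R_{j+2}$. Hence $\lambda_j$ is homotopic in $H\setminus R_{j+2}$ to $[\hat A_j,A_j]\cdot\bar e_j\cdot[A_{j+1},\hat A_{j+1}]$. By Lemma 3.1 its class depends only on the colour of $j$.

Map the edge $a_ja_{j+1}$ to a path in $H\setminus R_{j+2}$ of this class. Since $H\setminus R_{j+2}$ is open in $H$, we can raise the path slightly so that it has positive height throughout.

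*The remaining triangles.* Now $f|_{\partial G_j}$ is null-homotopic in $H\setminus R_{j+2}$. Extend it to a map $G_j\to H\setminus R_{j+2}$. Add to the height a small positive multiple of the distance to $\partial G_j$, so that the interior of $G_j$ has positive height. Finally, $f(\partial\Delta)$ lies in the open half-space, and we extend $f$ over $\Delta$ within it.

It remains to check that $f$ is an almost embedding. Suppose that $y\in f(\sigma)\cap f(\tau)$ for disjoint simplices $\sigma,\tau$.

Assume first that $y$ has positive height. Then each of $\sigma,\tau$ contains a vertex of $\Delta$. As they are disjoint, one of them, say $\tau$, contains exactly one such vertex $a_c$. So $\tau$ is a face of a tooth, and $y\in R_c$. If $\sigma$ contains exactly one vertex $a_b$ of $\Delta$, then $y\in R_b$ with $b\ne c$, which is impossible. Otherwise $\sigma$ is the edge $a_{c+1}a_{c+2}$ or a triangle $G_j$ containing it. Then $f(\sigma)$ misses $R_c$ by construction, again a contradiction.

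Assume now that $y$ has height zero. Then $y=f(w)$ for a unique $w\in C$. The simplices outside $C$ whose images meet $\mathbb C$ are
$$T_j,\qquad a_jx_j,\qquad a_jx_{j-1},\qquad G_j,$$
and their images meet $\mathbb C$, respectively, in
$$f(x_{j-1}x_j),\qquad f(m_jx_j),\qquad f(m_jx_{j-1}),\qquad f(m_jx_jm_{j+1}).$$
This leaves three possibilities.

- If $w\notin\partial C$, then $\sigma$ and $\tau$ are simplices of $C$, and both contain $w$.
- If $w$ is in the interior of an arc $m_jx_jm_{j+1}$, then both $\sigma$ and $\tau$ contain $x_j$.
- If $w=m_j$, then each of $\sigma,\tau$ contains at least two of the three vertices $a_j,x_{j-1},x_j$.

In each case $\sigma$ meets $\tau$, a contradiction. ∎

## 5. Proofs of Proposition 1.5 and Corollary 1.6

A complex is *flag* if every set of pairwise adjacent vertices spans a simplex. Barycentric subdivisions are flag. The next lemma is the usual nerve argument.

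**Lemma 5.1.** *Let $L$ be a flag complex, and let $f$ be an almost embedding of its barycentric subdivision $L'$ into $\mathbb R^d$ or $S^d$. Then there are an open neighbourhood $X$ of $f(L)$, a map $r\colon X\to L$, and a homotopy from $\mathrm{id}_L$ to $r\circ f$ in which each track consists of two segments, each lying in a simplex of $L$.*

*Proof.* For a vertex $v$ of $L$, let $E_v$ be its closed star in $L'$. The $E_v$ cover $L$. If $v\ne w$ are not adjacent, then $E_v$ and $E_w$ are disjoint subcomplexes of $L'$, so their images are disjoint. Choose $\varepsilon>0$ such that all such pairs of images are more than $2\varepsilon$ apart. Put
$$\rho_v(x)=\max\{0,\varepsilon-\operatorname{dist}(x,f(E_v))\},\qquad X=\Big\{\sum_v\rho_v>0\Big\}.$$

For $x\in X$, the vertices $v$ with $\rho_v(x)>0$ are pairwise adjacent, so they span a simplex. Let $r(x)$ be the point whose barycentric coordinates are proportional to $\rho_v(x)$.

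For $y\in L$ with barycentric coordinates $y_v$, let $g(y)$ have coordinates proportional to $y_v\,\rho_v(f(y))$. These numbers are not all zero, since both factors are positive when $y\in E_v$. The point $g(y)$ lies in the smallest simplex containing $y$, and also in the smallest simplex containing $r(f(y))$. The linear homotopies from $\mathrm{id}_L$ to $g$ and from $g$ to $r\circ f$ give the assertion. ∎

*Proof of 1.5.* Apply Lemma 5.1 to $L=K'$, and take a compact polyhedral neighbourhood $X_0\subset X$ of $f(K)$. Then $X_0$ dominates $K$. So $\tilde H^{d-1}(K;\mathbb Z)$ is a direct summand of $\tilde H^{d-1}(X_0;\mathbb Z)\cong\tilde H_0(S^d\setminus X_0)$, which is free. ∎

*Proof of 1.6.* An almost embedding of $K$ into $\mathbb R^d=\mathbb R^d\times0$ extends conewise to a map of the simplicial suspension of $K$ into $\mathbb R^{d+1}$, with the new vertices sent to $(0,\pm1)$. Two disjoint simplices cannot contain the same new vertex, so their images can meet only in $\mathbb R^d\times0$. Hence the extension is an almost embedding.

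By Theorem 1.1, the $(d-3)$-fold suspension of $K_3$ therefore almost embeds in $\mathbb R^d$. Its $(d-1)$-st cohomology group is $\mathbb Z/3$, so Proposition 1.5 applies. ∎

## 6. Proof of Theorem 1.7

We use the following known results.

(A) [MRST, Theorem 1.1 and its proof] It is NP-hard to decide whether a triangulated compact connected orientable 3-manifold, whose boundary is a non-empty union of tori, PL embeds in $\mathbb R^3$.

(B) [Ga, Corollary 6.18] In a compact oriented 3-manifold the singular Thurston norm equals the Thurston norm. In particular, a homology class represented by a map of a closed connected oriented surface of genus $g\ge1$ is represented by an embedded oriented surface all of whose components have genus at most $g$.

(C) The sphere theorem [Pa]: a compact PL 3-submanifold of $S^3$ in which every PL 2-sphere bounds a ball has trivial $\pi_2$.

(D) Perelman's theorem (see [MT]): a closed simply connected 3-manifold is homeomorphic to $S^3$, and hence PL homeomorphic to it.

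The reduction rests on the following lemma. What matters about the number 20 is that it does not depend on $M$.

**Lemma 6.1.** *Let $M$ be a compact connected orientable 3-manifold whose boundary is non-empty and contains no 2-spheres. Let $K$ be the 20th barycentric subdivision of a triangulation $T$ of $M$. If the 2-skeleton $K^{(2)}$ almost embeds in $\mathbb R^3$, then $M$ PL embeds in $\mathbb R^3$.*

*Proof of 1.7.* Let $M$ be as in (A). If $M$ embeds, then $K$ and $K^{(2)}$ almost embed. If either of them almost embeds, then $M$ embeds by Lemma 6.1. The size of $K$ is at most a constant times that of $T$, so this is a polynomial reduction. ∎

We turn to the proof of Lemma 6.1. Let $f\colon K^{(2)}\to\mathbb R^3\subset S^3$ be a PL almost embedding.

**Claim 6.2.** *The map $f$ extends to a PL almost embedding $K\to S^3$.*

*Proof.* Let $\tau$ be a tetrahedron of $K$. Since $\partial M$ is a full subcomplex, $\tau\cap\partial M$ is empty or a face of $\tau$. By duality,
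$$H_1(\operatorname{Int}M,\operatorname{Int}M\setminus\tau)\cong H^2(\tau,\tau\cap\partial M)=0.$$
Hence the non-empty set $M\setminus\tau$ is connected. It deformation retracts onto the subcomplex $K_\tau$ of simplices disjoint from $\tau$. So $f(K_\tau^{(2)})$ is non-empty and connected, and lies in a single component $V_\tau$ of $S^3\setminus f(\partial\tau)$.

The polyhedron $W_\tau=S^3\setminus V_\tau$ is connected, and its regular neighbourhood has connected complement. Every PL sphere in this neighbourhood therefore bounds a ball in it. By (C), $\pi_2(W_\tau)=0$. Extend $f$ over each $\tau$ by a PL map into $W_\tau$.

A simplex of $K^{(2)}$ disjoint from $\tau$ is mapped into $V_\tau$, so its image misses $f(\tau)$. Let $\tau'$ be a tetrahedron disjoint from $\tau$. Then the connected set $W_\tau$ misses $f(\partial\tau')$ and contains $f(\partial\tau)\subset V_{\tau'}$. Hence $W_\tau\subset V_{\tau'}$, that is, $W_\tau\cap W_{\tau'}=\emptyset$. ∎

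Let $h\colon M\to[0,1]$ be linear on the simplices of $T'$, equal to 1 at the vertices in $\partial M$ and to 0 at the other vertices. For $0<t<1$ the set $h^{-1}[t,1]$ is a regular neighbourhood of $\partial M$, hence a collar [RS]. So $M_t=h^{-1}[0,t]$ is PL homeomorphic to $M$.

Identify $h^{-1}(0,1)$ with $B\times(0,1)$, where $B\cong\partial M$, so that $h$ becomes the projection. Let $B_k$ be the components of $B$. Fix a vertex $v$ of $T'$ with $h(v)=0$.

Apply Lemma 5.1 to the extended map $f$, with $L$ the 19th subdivision of $T$. We obtain $r\colon X\to M$. Each barycentric subdivision multiplies the oscillation of a linear function on a simplex of dimension at most 3 by at most $\frac34$, and $(\frac34)^{18}<0.01$. Therefore:

$(*)$ *Along each track of the homotopy from $\mathrm{id}_M$ to $r\circ f$, the function $h$ changes by less than $0.02$.*

In particular, points at which the values of $h$ differ by at least $0.04$ have different images under $f$. Also
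$$r^{-1}(v)\cap f(M)\subset f(M_{0.1}).\tag{3}$$
For $t=0.5$ and $t=0.9$, let $U_t$ be the component of $S^3\setminus f(\partial M_t)$ which contains the connected set $f(M_{0.1})$.

**Claim 6.3.** *The map $f|_{M_t}$ has degree $\pm1$ over $U_t$, so that $U_t\subset f(M)$. The map $r|_{U_t}$ has degree $\pm1$ over $v$.*

*Proof.* In $H_3(f(M_t),f(\partial M_t))$ we have
$$f_*[M_t]=\sum_Ud(U)\,[\bar U].$$
Here $U$ runs over the components of $S^3\setminus f(\partial M_t)$ contained in $f(M_t)$, and $d(U)$ is the degree of $f|_{M_t}$ over $U$.

By $(*)$, $r_*$ takes this class to a generator of $H_3(M,M\setminus\{v\})\cong\mathbb Z$. By (3), $r_*[\bar U]=0$ unless $U=U_t$. So $U_t$ occurs in the sum, and $d(U_t)\cdot r_*[\bar U_t]=\pm1$. ∎

*Proof of 6.1.* The open sets $Z_k=r^{-1}\big(B_k\times(0.4,0.6)\big)$ are disjoint. By $(*)$, $Z_k$ contains $f(B_k\times0.5)$, and it misses $f(M_{0.1})$ and $f(\partial M_{0.9})$.

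Let $J_k$ be a path which runs in $M_{0.1}$ from $v$ to a point of $B_k\times0.1$, and then vertically to a point $v_k\in B_k\times0.9$. By $(*)$, $f(J_k)$ misses $Z_l$ for $l\ne k$.

The degree of $f|_{M_{0.5}}$ is $\pm1$ over $f(v)$ by Claim 6.3. It is 0 over $f(v_k)$, since this point is not in $f(M_{0.5})$. Hence $f(J_k)$ has intersection number $\pm1$ with the cycle $f(\partial M_{0.5})$, and therefore with the cycle $f(B_k\times0.5)$.

Apply (B) in a compact manifold neighbourhood of $f(B_k\times0.5)$ in $Z_k$. The ends of $f(J_k)$ lie outside $Z_k$, so some component $\Sigma_k\subset Z_k$ of the resulting embedded surface has non-zero intersection number with $f(J_k)$. Thus $\Sigma_k$ separates $f(v)$ from $f(v_k)$ in $S^3$, and its genus is at most that of $B_k$.

Let $Y$ be the closure of the component of $S^3\setminus\bigcup_k\Sigma_k$ containing $f(v)$. The path $f(J_k)$ meets $\Sigma_k$ and no other $\Sigma_l$, so $\partial Y=\bigcup_k\Sigma_k$. The connected set $f(B_k\times0.9)$ contains $f(v_k)$ and misses $\Sigma_k$, so it misses $Y$. Hence $Y\subset U_{0.9}$. Moreover, $f(M_{0.1})\subset\operatorname{Int}Y$. By (3) and Claim 6.3, the map $r|_Y$ is defined and has degree $\pm1$ over $v$.

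Compose $r|_Y$ with a retraction $M\to M_{0.4}$ which takes the collar $h^{-1}[0.4,1]$ onto $\partial M_{0.4}$. We obtain a map
$$s\colon(Y,\partial Y)\to(M_{0.4},\partial M_{0.4})$$
of degree $\pm1$ which takes each $\Sigma_k$ into $B_k\times0.4$. So each $s|_{\Sigma_k}$ has degree $\pm1$, and is surjective on $\pi_1$. The genera of $\Sigma_k$ and $B_k$ are therefore equal. Surface groups are Hopfian, so $s|_{\Sigma_k}$ is a homotopy equivalence, and hence is homotopic to a PL homeomorphism. Thus we may assume that $s|_{\partial Y}$ is a PL homeomorphism onto $\partial M_{0.4}$.

Use it to form the closed connected 3-manifold
$$Q=M_{0.4}\cup(S^3\setminus\operatorname{Int}Y).$$
The map $S^3\to Q$ given by $s$ on $Y$ and by the identity elsewhere is a homeomorphism over a small open ball in $S^3\setminus Y$. Lift this map to the universal cover of $Q$. The lift has mod 2 degree 1 over one lift of the ball, and 0 over any other. So there is no other lift, and $Q$ is simply connected.

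By (D), $Q\cong S^3$. Since $M\cong M_{0.4}$ is a proper subpolyhedron of $Q$, it PL embeds in $\mathbb R^3$. ∎
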